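\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Ker}{\mathsf{Ker}}

\begin{document}
\title{Ideal determined categories and Barr exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that, for normal subtractive categories, being ideal determined and being Barr exact are independent properties. This settles a problem going back to the work of G.~Janelidze, L.~M\'arki, W.~Tholen and A.~Ursini. Using a property of reflexive graphs due to M.~Gran and Z.~Janelidze, we construct an ideal determined Mal'tsev category which is not Barr exact, arising as a regular completion from a four-element algebra, and a complete and cocomplete Barr exact normal subtractive category which is not ideal determined. In each case we also determine exactly which identities exclude such an example.\\

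\noindent Math. Subj. Class. 2020: 18E13, 18E08, 18C05, 08A30, 08A65, 08B05, 08C15.
\end{abstract}
\maketitle

\section{Introduction}

The notion of an \emph{ideal determined category} was introduced in \cite{JMTU} by removing Hofmann's axiom from the ``old-style'' definition of a semi-abelian category \cite{JMT}. What remains is a finitely cocomplete \emph{normal category} \cite{ZJ10} in which regular images of kernels are kernels. There are two classical settings where this last requirement is well understood. For a finitely cocomplete homological category it is equivalent to Barr exactness \cite{JMT}. For a normal variety of finitary algebras it is equivalent to subtractivity, by a theorem of H.~P.~Gumm and A.~Ursini \cite{GU}. How the three properties are related in general was left open at the end of \cite{JMTU}. We are concerned with the following two questions (the wording is ours).
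\begin{itemize}
\item[(I)] Is every ideal determined category Barr exact? Is this so at least for Mal'tsev categories?
\item[(II)] Is every finitely cocomplete Barr exact normal subtractive category ideal determined?
\end{itemize}

Part of the picture is known. Ideal determined categories are subtractive, and in a regular subtractive category the regular images of kernels are the zero-classes of reflexive relations; see \cite{GJU,GJRU}. Normal subtractive categories which are not Barr exact include those of torsion-free abelian groups and of $L$-algebras \cite{FGP}. A negative answer to the first half of (I) can be read off from universal algebra, and we claim no novelty for it: BCK-algebras form a relatively ideal determined quasi-variety \cite{BR,EK} which is not a variety \cite{Wro}. This quasi-variety is not a Mal'tsev category, since it contains the implication algebras \cite{Mit}. As far as we know, neither the Mal'tsev case of (I) nor (II) has been answered.

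We answer both in the negative, starting from two observations made in \cite{GJ}. The first is that in a normal category the morphisms which coequalize a reflexive graph are detected by its zero-class. This turns both questions into questions about reflexive relations --- see Theorem~\ref{ThmRefl} below. The second is that the free algebras of a variety may satisfy a quasi-identity forcing normality, which then passes to their regular completion but not to their exact completion. We arrange for this to happen in such a way that the two completions have the same kernels. The result is an ideal determined quasi-variety, generated by four-element algebra with a Pixley term, which is not Barr exact (Corollary~\ref{CorFour}). The same construction shows that a set of identities forces ideal determined quasi-varieties to be Barr exact only if it already forces normality (Theorem~\ref{ThmSharpI}). In the last section we answer (II) by a variety having one operation of countably infinite arity (Theorem~\ref{ThmInf}), and we show that $n$-permutability is precisely what has to be added to the Gumm--Ursini conditions when such operations are allowed (Theorem~\ref{ThmSharpII}).

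\section{Zero-classes of reflexive relations}

All categories in this paper have a zero object. We write $\Ker(f)$ and $\Eq(f)$ for the kernel and the kernel pair of a morphism $f$, and $R^\circ$ for the opposite of a relation $R$. In a regular category we use generalised elements, and ``after a cover'' means ``after composing with a suitable regular epimorphism''.

A regular category is \emph{normal} when its regular epimorphisms are cokernels. It is \emph{subtractive} \cite{ZJ05} when every relation $S\rightarrowtail Z\times Y$ satisfies
\begin{equation}\label{EqSub}
(z,0)\in S,\quad (z,y)\in S\quad\Rightarrow\quad (0,y)\in S.
\end{equation}
It is \emph{ideal determined} \cite{JMTU} when it is normal and finitely cocomplete, and the image of any kernel along any regular epimorphism is a kernel. The \emph{zero-class} of a relation $R$ on $X$ is the subobject
$$N(R)=\{x\mid (0,x)\in R\}$$
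of $X$. Thus $N(\Eq(f))=\Ker(f)$.

The following is the pointed case of \cite[Corollary~2.3]{GJ}. For reflexive relations, its `only if' part goes back to \cite{GN}.

\begin{theorem}[\cite{GJ}]\label{ThmGJ}
A pointed regular category is normal if and only if, for every reflexive graph $\partial_0,\partial_1:G\rightrightarrows X$, with $k$ a kernel of $\partial_0$, and for every morphism $f:X\rightarrow Y$,
$$f\partial_1k=0\quad\Rightarrow\quad f\partial_0=f\partial_1.$$
\end{theorem}

In particular, for a reflexive relation $R$ in a normal category we have
\begin{equation}\label{EqKey}
N(R)\leqslant\Ker(f)\quad\Rightarrow\quad R\leqslant\Eq(f),
\end{equation}
and so effective equivalence relations with the same zero-class coincide. The next theorem puts this together with facts which are essentially contained in \cite{GJU,GJRU}. We give a proof, since everything else depends on it.

\begin{theorem}\label{ThmRefl}
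For a finitely cocomplete normal category $\mathbb{C}$, the following conditions are equivalent:
\begin{enumerate}
\item $\mathbb{C}$ is ideal determined.
\item The zero-class of every reflexive relation is a kernel.
\item Every reflexive relation is contained in an effective equivalence relation having the same zero-class.
\end{enumerate}
When they hold, $\mathbb{C}$ is subtractive.
\end{theorem}

\begin{proof}
The zero-class of a reflexive relation is the image of the kernel of its first projection along its second projection, which is a split epimorphism. This gives (a)$\Rightarrow$(b), while (b)$\Rightarrow$(c) follows from (\ref{EqKey}).

Assume (c). For a reflexive relation $R$, contained in an equivalence relation $E$ with $N(E)=N(R)$, we have
$$(w,0)\in R\quad\Rightarrow\quad (0,w)\in E\quad\Rightarrow\quad (0,w)\in R.$$
Given $S\rightarrowtail Z\times Y$, apply this to the reflexive relation $R$ on $S$ which relates $(z_1,y_1)$ to $(z_2,y_2)$ when $(z_1,y_2)\in S$. For $w=(z,y)\in S$, the condition $(w,0)\in R$ says that $(z,0)\in S$, and the condition $(0,w)\in R$ says that $(0,y)\in S$. So $\mathbb{C}$ is subtractive.

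To deduce (a), take a morphism $g:X\rightarrow Z$ and a regular epimorphism $f:X\rightarrow Y$. The image $R$ of $\Eq(g)$ along $f\times f$ is a reflexive relation on $Y$, so it suffices to show that $N(R)=f(\Ker(g))$. The inclusion $\geqslant$ is clear. If $y\in N(R)$, then after a cover there are $x,x'$ with $gx=gx'$, $fx=0$ and $fx'=y$. The image of $(g,f):X\rightarrow Z\times Y$ contains $(gx,0)$ and $(gx,y)$, and hence $(0,y)$. After a further cover, $y=fx''$ with $gx''=0$, as required.
\end{proof}

\begin{corollary}\label{CorExact}
An ideal determined category $\mathbb{C}$ is Barr exact if and only if it admits a conservative functor, preserving finite limits, to a Barr exact normal category.
\end{corollary}

\begin{proof}
For the `only if' part take the identity functor. Conversely, let $U$ be such a functor and let $R$ be an equivalence relation in $\mathbb{C}$. Choose $E\geqslant R$ as in Theorem~\ref{ThmRefl}(c). Then $UR$ and $UE$ are effective equivalence relations with the same zero-class in a normal category. So $U$ inverts the inclusion of $R$ in $E$, and therefore $R=E$ is effective.
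\end{proof}

\subsection*{Categories of algebras}
Our varieties and quasi-varieties are pointed: the signature has a constant $0$, and $t(0,\dots,0)=0$ is an identity for each operation $t$. Operations are finitary unless stated otherwise. An \emph{infinitary variety} has a set of operations whose arities may be infinite. All these categories are complete, cocomplete and regular, and their regular epimorphisms are the surjective homomorphisms. Varieties, finitary or not, are monadic over sets and hence Barr exact.

We say that a (quasi-)variety is \emph{over} a variety $\mathbb{V}$ when its signature contains that of $\mathbb{V}$ and its algebras satisfy the identities of $\mathbb{V}$. The following standard facts (see \cite{Fic,ZJ05}) do not depend on the arities of the operations.

\begin{lemma}\label{LemAlg}
\begin{enumerate}
\item A variety is normal if and only if congruences are determined by their zero-classes.
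\item A variety or a quasi-variety is normal if it has a binary term $d$ such that, in each of its algebras, $d(x,y)=0$ if and only if $x=y$.
\item A variety is subtractive if and only if it has a binary term $s$ with $s(x,x)=0$ and $s(x,0)=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The `only if' part follows from (\ref{EqKey}). Conversely, for a surjection $f$, the congruence generated by $\{0\}\times\Ker(f)$ has the same zero-class as $\Eq(f)$. So the two are equal, and $f$ is a cokernel of its kernel.

(b): Let $f$ be surjective and let $g$ vanish on $\Ker(f)$. If $fx=fy$ then $d(x,y)\in\Ker(f)$, so $d(gx,gy)=0$ and $gx=gy$. Thus $g$ factors through $f$.

(c): Given $s$, we have $s((z,y),(z,0))=(0,y)$, which proves (\ref{EqSub}). Conversely, apply (\ref{EqSub}) to the relation generated by $(x,x)$ and $(x,0)$ on the free algebra over $\{x\}$.
\end{proof}

\section{Quasi-varieties and regular completions}

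By Corollary~\ref{CorExact}, an ideal determined category containing two distinct equivalence relations with the same zero-class is not Barr exact. We start from two such relations on a set, and let them determine the operations.

\begin{definition}
A \emph{layered set} is a pointed set $(A,0)$ equipped with an idempotent map $r:A\rightarrow A$ fixing $0$, and an equivalence relation $\theta$, such that
$$\theta\subsetneq\Eq(r)\quad\textrm{and}\quad N(\theta)=\Ker(r)\neq\{0\}.$$
A finitary operation on $A$ is \emph{admissible} when it preserves $0$ and $\theta$ and commutes with $r$. We regard $A$ as an algebra under all admissible operations, and write $\mathbb{Q}(A)$ and $\mathbb{V}(A)$ for the quasi-variety and the variety that it generates.
\end{definition}

The subset $r(A)$ meets each class of $\Eq(r)$ exactly once. It follows that an operation commutes with $r$ if and only if it preserves both the relation $\Eq(r)$ and the subset $r(A)$. Note also that $r(A)\neq\{0\}$, since otherwise $N(\theta)=A$ and $\theta=\Eq(r)$. Consider the chain of congruences
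$$\theta_0=\Delta_A,\qquad\theta_1=\theta,\qquad\theta_2=\Eq(r),\qquad\theta_3=A\times A,$$
and let $\delta(x,y)$ be the least $i$ such that $(x,y)\in\theta_i$. Choose non-zero elements $a\in N(\theta)$ and $b\in r(A)$, and define
$$d(x,y)=\begin{cases}0&\textrm{if }\delta(x,y)=0,\\ a&\textrm{if }\delta(x,y)\in\{1,2\},\\ b&\textrm{if }\delta(x,y)=3,\end{cases}
\qquad
q(x,y,u,v)=\begin{cases}u&\textrm{if }\delta(x,y)<\delta(u,v),\\ v&\textrm{otherwise.}\end{cases}$$
The operation $d$ plays the same role as in \cite[Example~4.3]{GJ}. The operation $q$ is a version of the usual quaternary discriminator, in the spirit of the compatible operations of A.~F.~Pixley \cite{Pix}. Recall that a \emph{Pixley term} is a ternary term $p$ satisfying
$$p(x,x,y)=y,\qquad p(x,y,y)=x,\qquad p(x,y,x)=x.$$
It is in particular a Mal'tsev term, and a variety having one is congruence distributive.

\begin{lemma}\label{LemOps}
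The operations $d$ and $q$ are admissible, and $p(x,y,z)=q(x,y,z,x)$ is a Pixley term for $A$.
\end{lemma}

\begin{proof}
Both operations preserve $0$. If $x\,\theta_2\,x'$ and $y\,\theta_2\,y'$, then $d(x,y)$ and $d(x',y')$ either both lie in $\{0,a\}$ or both equal $b$, so they are $\theta$-related. Hence $d$ preserves $\theta_1$ and $\theta_2$. On $r(A)$ it takes only the values $0$ and $b$, so it preserves $r(A)$.

The value of $q$ is always one of its arguments, so $q$ preserves $r(A)$. Let $(x,y,u,v)$ and $(x',y',u',v')$ be termwise $\theta_k$-related, and put $m=\delta(u,v)$. If $m\leqslant k$, then $u,v,u',v'$ lie in a single $\theta_k$-class, and so do the two values of $q$. If $m>k$, then $\delta(u',v')=m$. Moreover $\theta_k\subseteq\theta_{m-1}$, so $\delta(x,y)<m$ if and only if $\delta(x',y')<m$. The two values are then $u,u'$ or $v,v'$. Thus $q$ preserves each $\theta_k$.

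Finally, the Pixley identities follow from $q(x,x,u,v)=u$, $q(x,y,y,x)=x$ and $q(x,y,u,u)=u$.
\end{proof}

The next lemma says that, on an algebra in $\mathbb{Q}(A)$, one obtains the same kernels whether one works in $\mathbb{Q}(A)$ or in $\mathbb{V}(A)$. We use J\'onsson's Lemma \cite{Jon}: if an algebra generates a congruence distributive variety, then each subdirectly irreducible member of that variety is a homomorphic image of a subalgebra of an ultrapower of the algebra.

\begin{lemma}\label{LemKer}
Every algebra in $\mathbb{V}(A)$ admits a homomorphism with trivial kernel to an algebra in $\mathbb{Q}(A)$.
\end{lemma}

\begin{proof}
Every algebra embeds in a product of subdirectly irreducible quotients, and $\mathbb{Q}(A)$ is closed under products and ultrapowers. So it suffices to treat an algebra $S/\varphi$, where $S$ is a subalgebra of an ultrapower $A^*$ of $A$ and $\varphi$ is a congruence on $S$.

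The endomorphism $r$ and the congruences $\theta_i$ extend to $A^*$, and we keep the same notation for them. By \L o\'s's theorem they form a layered set there, and $q$ is still given by the formula above. Choose $(x,y)\in\varphi$ for which $m=\delta(x,y)$ is largest. Then $\varphi\subseteq\theta_m$. Conversely, if $u,v\in S$ and $\delta(u,v)\leqslant m$, then
$$u=q(x,x,u,v)\ \varphi\ q(x,y,u,v)=v.$$
So $\varphi$ is the restriction of $\theta_m$ to $S$.

If $m=0$ then $S/\varphi$ embeds in $A^*$, and if $m=3$ it is trivial. If $m=1$ or $m=2$, then $r$ induces a homomorphism $S/\varphi\rightarrow A^*$. Its kernel is trivial, because $N(\theta_1)=N(\theta_2)=\Ker(r)$.
\end{proof}

\begin{theorem}\label{ThmQ}
For any layered set $A$, the quasi-variety $\mathbb{Q}(A)$ has a Pixley term and is an ideal determined Mal'tsev category, but it is not Barr exact.
\end{theorem}

\begin{proof}
In $A$, and hence throughout $\mathbb{Q}(A)$, we have $d(x,y)=0$ if and only if $x=y$. So $\mathbb{Q}(A)$ is normal by Lemma~\ref{LemAlg}(b). By Lemma~\ref{LemOps} it has a Pixley term, and so any reflexive relation $R$ on an object $X$ is a congruence. The quotient $X/R$ belongs to $\mathbb{V}(A)$, and Lemma~\ref{LemKer} provides a homomorphism $X/R\rightarrow Y$ with trivial kernel and with $Y$ in $\mathbb{Q}(A)$. The composite $X\rightarrow Y$ has kernel $N(R)$. By Theorem~\ref{ThmRefl}, $\mathbb{Q}(A)$ is ideal determined.

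Being subalgebras of $A\times A$, both $\theta$ and $\Eq(r)$ are equivalence relations in $\mathbb{Q}(A)$. They are distinct and have the same zero-class, so by (\ref{EqKey}) the relation $\theta$ is not effective.
\end{proof}

\begin{example}\label{ExFour}
Let $A=\{0,a,b,c\}$, with $r(0)=r(a)=0$ and $r(b)=r(c)=b$, and let $\theta$ have the classes $\{0,a\}$, $\{b\}$ and $\{c\}$. This is a layered set.
\end{example}

We recall from \cite{CV} that a \emph{projective cover} of a regular category $\mathbb{C}$ is a full subcategory $\mathbb{P}$ of regular projective objects such that each object of $\mathbb{C}$ is a regular quotient of an object of $\mathbb{P}$. Then $\mathbb{P}$ has weak finite limits. Moreover, $\mathbb{C}$ is the exact completion of $\mathbb{P}$ when it is Barr exact, and it is the regular completion of $\mathbb{P}$ when each of its objects embeds in a finite product of objects of $\mathbb{P}$.

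\begin{corollary}\label{CorFour}
Let $A$ be the four-element algebra of Example~\ref{ExFour}, and let $\mathbb{P}$ be the category of finitely generated free algebras of $\mathbb{V}(A)$. The regular completion of $\mathbb{P}$ is the category of finite algebras in $\mathbb{Q}(A)$. Like $\mathbb{Q}(A)$ itself, it is an ideal determined Mal'tsev category which is not Barr exact. The exact completion of $\mathbb{P}$ is not normal.
\end{corollary}

\begin{proof}
Finitely generated algebras in $\mathbb{V}(A)$ are finite, and the free ones lie in $\mathbb{Q}(A)$. So the finite algebras of $\mathbb{Q}(A)$ form a full subcategory $\mathbb{C}$, closed under finite limits, finite colimits and images, having $\mathbb{P}$ as a projective cover. Hence $\mathbb{C}$ is an ideal determined Mal'tsev category, and $\theta$ is a non-effective equivalence relation in it.

Since $A$ is finite, each object of $\mathbb{C}$ embeds in a finite power of $A$. It remains to embed $A$ in the free algebra $F$ on one generator, which is the algebra of unary admissible operations. For $z\in A$ define $\sigma_z:A\rightarrow A$ by
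$$\sigma_z(0)=\sigma_z(a)=0,\qquad\sigma_z(b)=r(z),\qquad\sigma_z(c)=z.$$
This map preserves $0$ and $\theta$ and commutes with $r$, so $\sigma_z\in F$. Each coordinate of $z\mapsto\sigma_z$ is one of the endomorphisms $0$, $r$, $1_A$, and the last of these does occur. So $z\mapsto\sigma_z$ is an injective homomorphism.

The exact completion of $\mathbb{P}$ is the category of finite algebras in $\mathbb{V}(A)$. There $\theta$ and $\Eq(r)$ are distinct effective equivalence relations with the same zero-class.
\end{proof}

By Corollary~\ref{CorExact}, these ideal determined Mal'tsev categories do not even admit a full embedding preserving finite limits into a Barr exact normal category. One may still hope to obtain Barr exactness from some other term condition in place of the Mal'tsev one. The following theorem lists all the conditions for which this succeeds.

\begin{theorem}\label{ThmSharpI}
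For a pointed variety $\mathbb{V}$, the following conditions are equivalent:
\begin{enumerate}
\item $\mathbb{V}$ is normal.
\item Every ideal determined quasi-variety over $\mathbb{V}$ is Barr exact.
\item Every ideal determined quasi-variety over $\mathbb{V}$ having a Pixley term is Barr exact.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a)$\Rightarrow$(b), apply Corollary~\ref{CorExact} to the forgetful functor to $\mathbb{V}$. The implication (b)$\Rightarrow$(c) is trivial.

Suppose that $\mathbb{V}$ is not normal. By Lemma~\ref{LemAlg}(a), some algebra has two distinct congruences with the same zero-class, and replacing one of them by their intersection we may take them to be comparable. Dividing by the smaller one, we get an algebra $B$ with a congruence $\rho\neq\Delta_B$ such that $N(\rho)=\{0\}$. Put
$$A=\{(x,y,z)\in B^3\mid x\,\rho\,y\},\qquad r(x,y,z)=(x,x,0),$$
and let $\theta$ be the kernel pair of $(x,y,z)\mapsto(x,y)$. Then $\theta\subsetneq\Eq(r)$ because $\rho\neq\Delta_B$, and
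$$N(\theta)=\{(0,0,z)\mid z\in B\}=\Ker(r)$$
because $N(\rho)=\{0\}$. As $B$ is non-trivial, $A$ is a layered set. Now $A$ is an algebra in $\mathbb{V}$, with $r$ an endomorphism and $\theta$ a congruence, so the operations of $\mathbb{V}$ are admissible. Thus $\mathbb{Q}(A)$ is a quasi-variety over $\mathbb{V}$, and (c) fails by Theorem~\ref{ThmQ}.
\end{proof}

\section{The infinitary context}

We now turn to question (II), and begin with two cases in which the answer is positive. By \cite[Theorem~3.5]{CKP}, a regular category is \emph{$n$-permutable} ($n\geqslant2$) if and only if, for every reflexive relation $R$, the alternating composite $RR^\circ R\cdots$ with $n-1$ factors is an equivalence relation.

\begin{lemma}\label{LemPos}
A finitely cocomplete Barr exact normal subtractive category is ideal determined in each of the following cases:
\begin{enumerate}
\item it is $n$-permutable for some $n$;
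\item increasing sequences of subobjects have unions which are stable under pullback, as in any locally finitely presentable category.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a reflexive relation. Taking $y=z$ in (\ref{EqSub}), for $R$ and for $R^\circ$, we get $N(R)=N(R^\circ)$. If $x\in N(R)$ and $(x,y)\in R$, then $(x,0)\in R$, and so $y\in N(R)$ by (\ref{EqSub}). The same holds for $R^\circ$. By induction, every composite of copies of $R$ and $R^\circ$ has zero-class $N(R)$.

In case (a), one of these composites is an equivalence relation containing $R$. In case (b), let $E$ be the union of the powers of $T=RR^\circ$. It is reflexive and symmetric. By stability under pullback, $N(E)=N(R)$, and the object of composable pairs of $E$ is the union of the objects of composable pairs from $T^k$ and $T^l$, so that $E$ is transitive. In both cases Barr exactness gives condition (c) of Theorem~\ref{ThmRefl}.
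\end{proof}

A counterexample must therefore be infinitary in an essential way. Infinitary varieties have been used before to separate conditions which agree for finitary ones, notably by G.~Janelidze \cite{GJan} for the Shifting Lemma and congruence modularity. The difficulty here is to secure normality without $n$-permutability, which is impossible for finitary varieties by a theorem of J.~Hagemann \cite{Hag}.

\begin{theorem}\label{ThmInf}
There is an infinitary variety $\mathbb{W}$, with countably many finitary operations and one operation of countably infinite arity, which is normal and subtractive but not ideal determined. In particular, a complete and cocomplete Barr exact normal subtractive category need not be ideal determined.
\end{theorem}

\begin{proof}
Consider the chain $X=\{0<1<2<\dots<\infty\}$ and its subset $N=\{0,1\}$. With the convention $\infty+1=\infty$, define a reflexive symmetric relation $T$ on $X$ by
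$$x\,T\,y\quad\Leftrightarrow\quad x\leqslant y+1,\quad y\leqslant x+1,\quad\textrm{and}\quad(x\in N\Leftrightarrow y\in N).$$
Thus $T$ joins $k$ to $k+1$ for each finite $k\neq1$, the point $\infty$ is isolated, and $N(T)=N$. For finite $k$, define auxiliary maps $h_k:X\rightarrow X$ by
$$h_k(z)=\begin{cases}k&\textrm{if }z=0,\\ k+1&\textrm{otherwise}\end{cases}\quad(k\neq1),
\qquad
h_1(z)=\begin{cases}1&\textrm{if }z\in N,\\ 2&\textrm{otherwise.}\end{cases}$$
Each $h_k$ preserves $T$, and $h_k(0)=k$. We equip $X$ with the constant $0$, the lattice operations $\wedge$ and $\vee$, and the operations
$$J(x_0,x_1,\dots)=\sup_i x_i,\qquad p_k(x,y,z)=x\wedge(y\vee h_k(z))\quad(k=0,1,\dots),$$
$$s(x,y)=\begin{cases}0&\textrm{if }y\notin N,\\ x&\textrm{if }y\in N,\ x\notin N,\\ |x-y|&\textrm{if }x,y\in N,\end{cases}
\qquad
e(x)=\begin{cases}\infty&\textrm{if }x=\infty,\\ 0&\textrm{otherwise,}\end{cases}$$
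$$d(x,y)=\begin{cases}0&\textrm{if }x=y,\\ 2&\textrm{if exactly one of $x,y$ is in $N$,}\\ 1&\textrm{otherwise.}\end{cases}$$
All of them preserve $0$. Let $\mathbb{W}$ be the variety defined by all identities true in $X$.

\emph{The operations preserve $T$.} Minima and suprema preserve the inequalities in the definition of $T$, and whether their value lies in $N$ depends only on which of the arguments do. This deals with $\wedge$, $\vee$ and $J$, and hence with the $p_k$. For $s$ and $d$, fix which of the two arguments lie in $N$; this is invariant under $T$. The operation is then constant, or a projection, or has all its values in $N$, and any two elements of $N$ are $T$-related. For $e$, use that $\infty$ is isolated.

\emph{$\mathbb{W}$ is subtractive}, since $s(x,x)=0$ and $s(x,0)=x$.

\emph{$\mathbb{W}$ is normal.} The operation $d$ is symmetric and satisfies $d(x,x)=0$. We claim that the following identities also hold in $X$:
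\begin{gather}
p_0(x,y,0)=x\wedge y,\qquad p_k(x,y,d(x,y))=p_{k+1}(x,y,0),\label{EqStep}\\
J(x,x,\dots)=x,\qquad J(p_0(x,y,0),p_1(x,y,0),\dots)=x.\label{EqLim}
\end{gather}
As $p_k(x,y,0)=x\wedge(y\vee k)$, only the second identity in (\ref{EqStep}) needs checking. If $x=y$, both sides equal $x$. If $x\neq y$, then $h_k(d(x,y))=k+1$, which gives the identity, except when $k=1$ and $d(x,y)=1$. In that case we must compare $x\wedge(y\vee1)$ with $x\wedge(y\vee2)$. Either $x,y\in N$ and both equal $x$, or $x,y\notin N$ and both equal $x\wedge y$.

Now let $d(x,y)=0$ in any algebra of $\mathbb{W}$. By (\ref{EqStep}) and induction, $p_k(x,y,0)=x\wedge y$ for all $k$. By (\ref{EqLim}), $x=x\wedge y$. Symmetrically $y=y\wedge x$, and so $x=y$. Hence Lemma~\ref{LemAlg}(b) applies.

\emph{$\mathbb{W}$ is not ideal determined.} Since $T$ is a reflexive relation in $\mathbb{W}$, by Theorem~\ref{ThmRefl} it suffices to show that $N$ is not a kernel. Suppose $N=\Ker(f)$. By (\ref{EqKey}) we have $T\leqslant\Eq(f)$, so that $f(2)=f(3)=f(4)=\cdots$. Then
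$$f(\infty)=f(J(2,3,4,\dots))=f(J(2,2,2,\dots))=f(2),$$
and consequently $f(\infty)=f(e(\infty))=f(e(2))=0$. This contradicts $\infty\notin N$.
\end{proof}

The example reflects a general fact: whenever $n$-permutability fails for all $n$, a single new operation is enough to produce a zero-class which is not a kernel. This gives the infinitary form of the theorem of Gumm and Ursini. In the following statement all varieties may be infinitary.

\begin{theorem}\label{ThmSharpII}
For a pointed variety $\mathbb{V}$, the following conditions are equivalent:
\begin{enumerate}
\item $\mathbb{V}$ is normal, subtractive, and $n$-permutable for some $n$.
\item Every variety over $\mathbb{V}$ is ideal determined.
\item Every variety over $\mathbb{V}$ having just one additional operation, of countably infinite arity, is ideal determined.
\end{enumerate}
\end{theorem}

\begin{proof}
A relation in a variety over $\mathbb{V}$ is also a relation in $\mathbb{V}$, with the same zero-class, and composites of relations are computed in the same way. Together with Lemma~\ref{LemAlg}, this shows that the three properties in (a) pass to varieties over $\mathbb{V}$. So (a)$\Rightarrow$(b) follows from Lemma~\ref{LemPos}(a), and (b)$\Rightarrow$(c) is trivial.

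Assume (c). Taking the additional operation to be identically $0$, we see that $\mathbb{V}$ is ideal determined. It is therefore normal, and subtractive by Theorem~\ref{ThmRefl}. Suppose that it is not $n$-permutable for any $n$. For each $m\geqslant1$, the failure of $(2m+1)$-permutability gives an algebra $X_m$ with a reflexive symmetric relation $T_m=R_mR_m^\circ$ whose $m$-th power is not transitive. So there are $u_m,v_m\in X_m$ which are joined by a $T_m$-path, but not by one of length at most $m$. Let $X_0$ be an algebra with an element $w\neq0$, let $T_0$ be its diagonal, and put
$$X=\prod_{m\geqslant0}X_m,\qquad T=\prod_{m\geqslant0}T_m.$$
Identify each $X_m$ with the subalgebra of families in $X$ vanishing outside the index $m$. Then $w\notin N(T)$, and $u_m,v_m$ are joined by a $T$-path, but not by one of length at most $m$.

Make the set of sequences in $X$ into a graph, calling two sequences adjacent when they are termwise $T$-related. The sequences $u=(u_1,u_2,\dots)$ and $v=(v_1,v_2,\dots)$ lie in different connected components, since a path of length $m$ between them would give one between $u_m$ and $v_m$. Interchanging them if necessary, we may assume that the component of $v$ does not contain the zero sequence. Define an operation $t$ on $X$, of countably infinite arity, to have the value $w$ on the component of $v$ and the value $0$ elsewhere. Then $t$ preserves $0$. It also preserves $T$, since it takes equal values on adjacent sequences.

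Thus $T$ is a reflexive relation in the variety of $\mathbb{V}$-algebras with an additional operation $t$ preserving $0$. By (c) and Theorem~\ref{ThmRefl}, there is a morphism $f$ in this variety with $T\leqslant\Eq(f)$ and $\Ker(f)=N(T)$. Then $f(u_m)=f(v_m)$ for all $m$, and so
$$f(w)=f(t(v))=f(t(u))=0.$$
This contradicts $w\notin N(T)$.
\end{proof}

For a finitary $\mathbb{V}$, the last requirement in (a) is redundant by Hagemann's theorem, which explains why it does not appear in \cite{GU}. The variety $\mathbb{W}$ of Theorem~\ref{ThmInf} shows that it is not redundant in general.

The two implications that hold between Barr exactness and ideal determination in the homological case thus fail for different reasons. Passing from Barr exactness to ideal determination needs control over the transitive closure of a reflexive relation, and any degree of permutability provides it. The converse needs equivalence relations to be determined by their zero-classes, and not even a Pixley term provides that. Protomodularity happens to provide both. We do not know whether a quasi-variety generated by an algebra with fewer than four elements can be ideal determined without being Barr exact.

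\end{document}
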